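\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\tK}{\widetilde{\mathcal K}}
\newcommand{\bK}{\overline{\mathcal K}}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}

\begin{document}
\title{Enumeration of $m$-ary cacti, one color at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the formulas of B\'ona, Bousquet, Labelle
and Leroux for $m$-ary cacti. These formulas count labelled, rooted, pointed
and unlabelled cacti, as well as cacti with a given number of automorphisms,
by size, by color distribution and by degree distribution. We assemble a
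cactus from loose polygons by inserting its vertices one color at a time. The
number of ways to insert a color does not depend on the earlier choices, and
the Goulden--Jackson formula for rooted cacti is the resulting telescoping
product. The other formulas follow by summation and by taking quotients under
rotations. The proof is self-contained and uses no generating functions.
\end{abstract}

\section{Introduction}

Fix an integer $m\geq 2$. An \emph{$m$-ary cactus} is a plane figure made of
$m$-gons glued at their vertices in a tree-like way, the vertices of each
polygon carrying the colors $1,\ldots,m$ in counterclockwise order. For $m=2$
it is a bicolored plane tree. Joining the middle of each polygon to its
vertices gives the usual combinatorial description, which we adopt as the
definition. Thus a \emph{cactus} is a finite tree with two kinds of nodes,
\emph{polygons} and colored \emph{vertices}, such that
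\begin{itemize}
\item every edge joins a polygon to a vertex,
\item every polygon is adjacent to exactly one vertex of each color,
\item the polygons adjacent to each vertex are cyclically ordered.
\end{itemize}
Isomorphisms preserve the kinds, the colors and the cyclic orders.

Let $p\geq 1$ be the number of polygons, $n$ the number of vertices, $n_i$ the
number of vertices of color $i$, and $n_{ij}$ the number of those which have
\emph{degree} $j$, that is, lie on $j$ polygons. We call
$\vec n=(n_1,\ldots,n_m)$ the \emph{color distribution} and $N=(n_{ij})$ the
\emph{degree distribution}, and write $\bn_i=(n_{i1},n_{i2},\ldots)$ for the
$i$th row of $N$. Counting edges of the tree gives
\begin{equation}\label{coherent}
  n=(m-1)p+1,\qquad \sum_j j\,n_{ij}=p\quad(1\leq i\leq m).
\end{equation}
A matrix $N$ of nonnegative integers is \emph{coherent} if it satisfies
(\ref{coherent}) for some integer $p\geq1$. An integer $n$ is coherent if it
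satisfies the first equation, and a vector $\vec n$ is coherent if its sum is
coherent and $1\leq n_i\leq p$ for all $i$.

Let $\Sigma$ stand for a coherent $n$, $\vec n$ or $N$. We shall determine the
following numbers of cacti of type $\Sigma$:
\begin{enumerate}
\item $\K_\Sigma$, for \emph{labelled} cacti, the labels being $1,\ldots,n$ if
  $\Sigma=n$, and $1,\ldots,n_i$ within each color $i$ otherwise,
\item $\tK^\Diamond_\Sigma$, for \emph{rooted} cacti, which have a marked polygon,
\item $\tK^{\bullet_i}_\Sigma$, for cacti \emph{pointed} at a vertex of color $i$,
\item $\tK_\Sigma$, for all cacti, and $\bK_\Sigma$, for the asymmetric ones,
\item $\tK_{=s,\Sigma}$ and $\tK_{\geq s,\Sigma}$, for cacti with exactly $s$
  automorphisms, and with a number of automorphisms divisible by $s$.
\end{enumerate}
In items 2 to 5 the objects are unlabelled. Explicit formulas for all these
numbers are the main result of B\'ona, Bousquet, Labelle and Leroux
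\cite[Sections 4.2--4.5]{bbll}, whose interest came from the topological
classification of complex polynomials. Their proof combines functional
equations for species, a dissymmetry theorem, a special form of multivariate
Lagrange inversion, and cycle index and asymmetry index series.

The central formula is the one for $\tK^\Diamond_N$. It is due to Goulden and
Jackson \cite{gj}, who also used multivariate Lagrange inversion, and it
counts the minimal factorizations of a long cycle into permutations of given
cycle types. Bijective treatments appear in \cite{bcs,bcll}. The simplest
proofs known to us are those of Panov and Zvonkine \cite{pz} and of Bernardi
and Morales \cite{bm}. Both operate on a finished cactus by cutting and
regluing it. The first repeatedly merges two pieces, within each color and
then across colors, and leaves marks from which each merger can be undone. The
second uses regluing bijections to compare different distributions and to
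reach an extreme case.

Our proof counts the ways of building the cactus directly. It requires no
regluing map, no inverse to be checked, and no reduction to a special
distribution. The whole difficulty lies in Proposition~\ref{key}, whose proof
consists of the product rule and one exchange of summations. Its middle step
is the edge-by-edge count by which Pitman \cite{pitman} proved Cayley's
formula. What is new, to our knowledge, is that the count can be carried out
color by color, through rooted forests. The passage from rooted to unrooted
objects by quotients is not new. It is Liskovets' method \cite{liskovets},
applied to cacti by Bousquet \cite{bousquet}; see \cite{ls} for a recent use
with weighted bicolored trees. We include the short version that we need.

Section 2 describes the symmetries of a cactus, and Section 3 contains the
color-by-color count. In Section 4 we deduce all the formulas. Section 5 gives
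two further consequences, and a table of examples ends the paper.

\section{Symmetries of $m$-ary cacti}

Write $a(\kappa)$ for the number of automorphisms of a cactus $\kappa$, and
$a(\kappa,v)$ for the number of those which fix the vertex $v$.

\begin{lemma}\label{center}
An automorphism that fixes a polygon, or two vertices, is the identity. If
$a(\kappa)>1$, then one vertex, the \emph{center}, is fixed by all
automorphisms, and $a(\kappa,v)=1$ for every other vertex $v$.
\end{lemma}

\begin{proof}
An automorphism fixing a polygon fixes its vertices, since their colors
differ. It then fixes every polygon adjacent to these vertices, since it
preserves the cyclic orders. By connectedness it fixes everything. An
automorphism fixing two vertices fixes the path between them, which contains a
polygon.

Every finite tree has a node or an edge that is preserved by all its
automorphisms. Here the two ends of an edge are of different kinds, so some
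node is fixed by all automorphisms. If $a(\kappa)>1$, this node is a vertex,
and only the identity fixes a second vertex.
\end{proof}

Deleting the marked vertex $v$ from a pointed cactus leaves a necklace of
\emph{branches}, one for each polygon adjacent to $v$. This necklace and the
color of $v$ determine the pointed cactus. Repeating the necklace $d$ times
around $v$ gives a new pointed cactus, the \emph{$d$th power} of the first.

\begin{lemma}\label{power}
Taking the $d$th power is a bijection from all pointed cacti onto those with
$d\mid a(\kappa,v)$. It multiplies by $d$ the number of automorphisms, the
number of polygons, the degree of $v$, and the number of unmarked vertices of
each color and degree.
\end{lemma}

\begin{proof}
By Lemma~\ref{center}, an automorphism fixing $v$ is determined by the
rotation it induces on the branches. A rotation arises in this way exactly
when it sends each branch to an isomorphic one. So $a(\kappa,v)$ is the
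integer $b$ for which the necklace is the $b$-fold repetition of an aperiodic
necklace, the latter being unique. All the assertions follow.
\end{proof}

The \emph{mass} of a finite set of unlabelled cacti, or of pointed cacti, is
the sum of $1/a$ over its members. For $d\geq1$ we set
\begin{align*}
 w_d(\Sigma)&=\text{mass of the cacti of type $\Sigma$ with } d\mid a(\kappa),\\
 u_{i,d}(\Sigma)&=\text{mass of the cacti of type $\Sigma$, pointed at color $i$,
   with } d\mid a(\kappa,v).
\end{align*}
By Lemma~\ref{center}, the automorphisms act freely on the polygons, so that
$\kappa$ has $p/a(\kappa)$ distinct rootings. The same lemma shows that
pointing at the center identifies symmetric cacti with symmetric pointed
cacti, and preserves $a$. Hence
\begin{equation}\label{w}
  w_1(\Sigma)=\frac1p\,\tK^\Diamond_\Sigma,\qquad
  w_d(\Sigma)=\sum_{i=1}^m u_{i,d}(\Sigma)\quad(d\geq2).
\end{equation}
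Finally, the orbit of a vertex $v$ has $a(\kappa)/a(\kappa,v)$ elements.
Summing over orbits gives the \emph{pointing rule}: if every cactus in a set
has exactly $c$ vertices of some kind (of a given color and degree, say), then
pointing at a vertex of this kind multiplies the mass of the set by $c$.

\section{Assembling a cactus one color at a time}

Fix a coherent matrix $N$. Take $p$ distinguishable polygons, each with $m$
\emph{corners}, one of each color. Take also $n$ distinguishable vertices, of
which $n_{ij}$ have color $i$ and carry a row of $j-1$ \emph{hooks}. By
(\ref{coherent}), the vertices of color $i$ carry $p-n_i$ hooks in all.

We allow two kinds of attachment. A vertex of color $i$ may hang from a
polygon, and a polygon may hang from a hook of a vertex of color $i$. Either
attachment uses the corner of color $i$ of that polygon. For $0\leq i\leq m$,
an \emph{$i$-forest} is a set of attachments between the polygons and the
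vertices of colors $1,\ldots,i$ such that
\begin{enumerate}
\item each of these vertices hangs exactly once, and each polygon at most once,
\item each hook and each corner of colors $1,\ldots,i$ is used exactly once,
\item there is no cycle.
\end{enumerate}
It is a forest of rooted trees, whose roots are the polygons that do not hang.
Their number is
\[
  k_i=p-\sum_{\ell\leq i}(p-n_\ell),
\]
and (\ref{coherent}) gives $p=k_0\geq k_1\geq\cdots\geq k_m=1$.

There is just one $0$-forest, and removing the vertices of color $i$ from an
$i$-forest leaves an $(i-1)$-forest. An $m$-forest is the same thing as a
rooted cactus of type $N$ built on the given polygons and vertices. Indeed,
let such a cactus hang from its root. The cyclic order at a vertex then reads:
its parent, followed by its children in the order of their hooks.

\begin{proposition}\label{key}
For $1\leq i\leq m$, every $(i-1)$-forest extends to an $i$-forest in exactly
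\[
  p\,(n_i-1)!\;\frac{(k_{i-1}-1)!}{(k_i-1)!}
\]
ways.
\end{proposition}

\begin{proof}
Put $k=k_{i-1}$ and $r=p-n_i$, so that $k-r=k_i\geq1$. Each extension is
obtained exactly once by the following three steps.

\emph{Step 1. Hang $r$ of the $k$ roots from the $r$ hooks of color $i$.}
No cycle arises, because the vertices of color $i$ do not hang from anything
yet. These vertices are now the roots of $n_i$ trees, which we call
\emph{loose}, and $k-r$ of the old trees are \emph{untouched}. Let $g\geq1$ be
the number of polygons in the untouched trees. There remain $p-r=n_i$ free
corners of color $i$, of which $g$ lie in untouched trees and $n_i-g$ in loose
trees.

\emph{Step 2. Go through these $n_i-g$ corners in a fixed order, and hang a
loose tree from each.} Any loose tree will do, except the one that currently
contains the corner. Each choice merges two loose trees into one, so this step
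can be done in $(n_i-1)(n_i-2)\cdots g$ ways.

\emph{Step 3. Hang the $g$ remaining loose trees from the $g$ free corners of
the untouched trees.} All $g!$ ways are allowed.

Each outcome of Step 1 therefore has $g\,(n_i-1)!$ completions. The sum of $g$
over all outcomes of Step 1 counts the pairs formed by an outcome and a
polygon in an untouched tree. Choose the polygon first, and then fill the
hooks from the $k-1$ trees that do not contain it. This shows that the sum is
$p\,(k-1)(k-2)\cdots(k-r)$, as required.
\end{proof}

\section{Enumeration of $m$-ary cacti}

We write $\binom{n_i}{\bn_i}=n_i!/\prod_j n_{ij}!$, and denote by $\be_h$ the
row with $1$ in position $h$ and $0$ elsewhere. A binomial or multinomial
coefficient is taken to be zero unless all its entries are nonnegative
integers. The letters $\phi$ and $\mu$ denote the functions of Euler and
M\"obius.

\subsection{Rooted or labelled cacti}

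\begin{theorem}\label{rooted}
For coherent $N$, $\vec n$ and $n$, the numbers of rooted cacti are
\[
  \tK^\Diamond_N=p^{m-1}\prod_{i=1}^m\frac1{n_i}\binom{n_i}{\bn_i},\qquad
  \tK^\Diamond_{\vec n}=\frac1p\prod_{i=1}^m\binom{p}{n_i},\qquad
  \tK^\Diamond_n=\frac1n\binom{mp}{p}.
\]
\end{theorem}

\begin{proof}
Multiply the numbers of Proposition~\ref{key} for $i=1,\ldots,m$. The product
telescopes, and there are $p^m\,(p-1)!\prod_i(n_i-1)!$ $m$-forests. A rooted
cactus has no nontrivial automorphism, so it comes from exactly
$p!\prod_{i,j}n_{ij}!$ of them. This proves the first formula.

For fixed $n_i$, the sum of $\binom{n_i}{\bn_i}$ over the rows with
$\sum_j jn_{ij}=p$ counts the compositions of $p$ into $n_i$ parts. It equals
$\binom{p-1}{n_i-1}=\frac{n_i}{p}\binom{p}{n_i}$, which gives the second
formula. Summing over $\vec n$ by Vandermonde's identity then gives
$\frac1p\binom{mp}{n}=\frac1n\binom{mp}{p}$. No term is missing from this sum,
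since $n_i=0$ would force some other $n_\ell$ to exceed $p$.
\end{proof}

In particular, every coherent type is the type of some cactus.

\begin{corollary}\label{labelled}
The numbers of labelled cacti are
\[
  \K_N=p^{m-2}\prod_{i=1}^m(n_i-1)!\binom{n_i}{\bn_i},\quad
  \K_{\vec n}=p^{m-2}\prod_{i=1}^m\frac{(p-1)!}{(p-n_i)!},\quad
  \K_n=\frac{(n-1)!}{p}\binom{mp}{p}.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{center}, the automorphisms act freely on the labellings. So we
multiply the mass $w_1=\tK^\Diamond/p$ by $\prod_i n_i!$ in the first two
cases, and by $n!$ in the third.
\end{proof}

\subsection{Pointed cacti}

\begin{theorem}\label{pointed}
The number of cacti of type $\Sigma$ pointed at a vertex of color $i$ is
\begin{equation}\label{eqpointed}
  \tK^{\bullet_i}_\Sigma=\sum_{d\geq1}\phi(d)\,u_{i,d}(\Sigma),
\end{equation}
where
\begin{align}
 u_{i,d}(n)&=\frac1{mp}\binom{mp/d}{p/d},\label{un}\\
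 u_{i,d}(\vec n)&=\frac{p-n_i+1}{p^2}\binom{p/d}{(n_i-1)/d}
    \prod_{\ell\neq i}\binom{p/d}{n_\ell/d},\label{uvec}\\
 u_{i,d}(N)&=\frac{p^{m-2}}{\prod_{\ell\neq i}n_\ell}\;
    \sum_{h:\;d\mid h}\binom{(n_i-1)/d}{(\bn_i-\be_h)/d}
    \prod_{\ell\neq i}\binom{n_\ell/d}{\bn_\ell/d}.\label{uN}
\end{align}
\end{theorem}

\begin{proof}
A pointed cactus with $a$ automorphisms contributes
$\sum_{d\mid a}\phi(d)/a=1$ to the right side of (\ref{eqpointed}). This
proves (\ref{eqpointed}).

By Lemma~\ref{power}, $u_{i,d}(\Sigma)$ is $1/d$ times the mass of the pointed
cacti whose $d$th power has type $\Sigma$. We call them the quotients. They
have $q=p/d$ polygons, and their other parameters, marked by primes, are also
given by Lemma~\ref{power}. If these parameters are not nonnegative integers,
there is no quotient and the corresponding term of the formula is zero.
Otherwise they are coherent, and the mass of the quotients is given by
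Theorem~\ref{rooted}, equation (\ref{w}) and the pointing rule, as follows.

\emph{Size.} The cacti with $q$ polygons have $n'=(m-1)q+1$ vertices and mass
$\frac1{qn'}\binom{mq}{q}$. Pointed at any vertex, they have mass
$\frac1q\binom{mq}{q}$. Shifting the colors cyclically shows that each color
has an equal share. Dividing by $m$ and by $d$ gives (\ref{un}).

\emph{Colors.} Here $n'_i=(n_i-1)/d+1$, and $n'_\ell=n_\ell/d$ for
$\ell\neq i$. The mass of the quotients is
\[
 \frac{n'_i}{q^2}\prod_{\ell=1}^m\binom{q}{n'_\ell}
 =\frac{q-n'_i+1}{q^2}\binom{q}{n'_i-1}\prod_{\ell\neq i}\binom{q}{n'_\ell}.
\]
Since $q-n'_i+1=(p-n_i+1)/d$, dividing by $d$ gives (\ref{uvec}).

\emph{Degrees.} Let $h$ be the degree of the marked vertex in the $d$th power,
so that $d\mid h$. In the quotient this vertex has degree $h/d$, and the rows
are $\bn'_i=(\bn_i-\be_h)/d+\be_{h/d}$ and $\bn'_\ell=\bn_\ell/d$ for
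$\ell\neq i$. The mass of these quotients is
\[
 n'_{i,h/d}\;q^{m-2}\prod_{\ell=1}^m\frac{(n'_\ell-1)!}{\prod_j n'_{\ell j}!}
 =q^{m-2}\binom{(n_i-1)/d}{(\bn_i-\be_h)/d}
  \prod_{\ell\neq i}\frac{d}{n_\ell}\binom{n_\ell/d}{\bn_\ell/d}.
\]
After division by $d$ the powers of $d$ cancel, and summing over $h$ gives
(\ref{uN}).
\end{proof}

\subsection{Unlabelled cacti and their automorphisms}

\begin{theorem}\label{main}
Let $\Sigma$ be a coherent $n$, $\vec n$ or $N$. Let $\tK^\Diamond_\Sigma$ be
given by Theorem~\ref{rooted}, and $u_{i,d}(\Sigma)$ by
{\rm(\ref{un})--(\ref{uN})}. Then
\begin{align*}
 \tK_\Sigma&=\frac1p\,\tK^\Diamond_\Sigma
     +\sum_{i=1}^m\sum_{d\geq2}\phi(d)\,u_{i,d}(\Sigma),&
 \bK_\Sigma&=\frac1p\,\tK^\Diamond_\Sigma
     +\sum_{i=1}^m\sum_{d\geq2}\mu(d)\,u_{i,d}(\Sigma),
\end{align*}
and, for $s\geq2$,
\begin{align*}
 \tK_{\geq s,\Sigma}&=s\sum_{i=1}^m\sum_{e\geq1}\phi(e)\,u_{i,se}(\Sigma),&
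 \tK_{=s,\Sigma}&=s\sum_{i=1}^m\sum_{e\geq1}\mu(e)\,u_{i,se}(\Sigma).
\end{align*}
\end{theorem}

\begin{proof}
By (\ref{w}), it suffices to show that for every $s\geq1$,
\[
 \tK_{\geq s,\Sigma}=s\sum_{e\geq1}\phi(e)\,w_{se}(\Sigma),\qquad
 \tK_{=s,\Sigma}=s\sum_{e\geq1}\mu(e)\,w_{se}(\Sigma),
\]
the case $s=1$ giving $\tK_\Sigma$ and $\bK_\Sigma$. A cactus with
$s\nmid a(\kappa)$ contributes nothing to these sums. A cactus with
$a(\kappa)=sb$ contributes $\frac1b\sum_{e\mid b}\phi(e)=1$ to the first. To
the second it contributes $\frac1b\sum_{e\mid b}\mu(e)$, which is $1$ if $b=1$
and $0$ otherwise.
\end{proof}

\begin{remark}
Written out, Theorems~\ref{rooted}, \ref{pointed}, \ref{main} and
Corollary~\ref{labelled} are all the enumerative formulas of
\cite[Sections 4.2--4.5]{bbll}. For instance, the number of unlabelled cacti
with degree distribution $N$ is
\[
 \tK_N=p^{m-2}\Biggl(\prod_{i=1}^m\frac1{n_i}\binom{n_i}{\bn_i}
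  +\sum_{\substack{i,h,d\\ d\geq2,\ d\mid h}}
   \frac{\phi(d)}{\prod_{\ell\neq i}n_\ell}
   \binom{(n_i-1)/d}{(\bn_i-\be_h)/d}
   \prod_{\ell\neq i}\binom{n_\ell/d}{\bn_\ell/d}\Biggr).
\]
\end{remark}

\section{Related results}

\subsection{Random generation}

The proof of Proposition~\ref{key} can be run as a sequence of independent
choices. Choose a polygon $x$. Perform Step 1 without using the tree of $x$,
and then Step 2. In Step 3, hang from $x$ the loose tree whose root has the
smallest label, and place the other $g-1$ freely. The successive numbers of
options are
\[
  p;\qquad k-1,\ldots,k-r;\qquad n_i-1,\ldots,1,
\]
and each extension is produced once, since it determines $x$. Making these
choices uniformly, for $i=1,\ldots,m$, yields a uniform rooted cactus of type
$N$ without any rejection.

\subsection{Free labelled cacti}

A \emph{free} cactus is a cactus without its cyclic orders. By
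Corollary~\ref{labelled}, there are $p^{m-2}\prod_i(n_i-1)!$ labelled cacti in
which each vertex $v$ has a prescribed degree $\delta(v)\geq1$, provided that
the degrees form a coherent distribution. Forgetting the cyclic orders divides
this number by $\prod_v(\delta(v)-1)!$. Summing over $\delta$ by the
multinomial theorem, we find that there are
\[
  p^{m-2}\prod_{i=1}^m\frac{(n_i-1)!\;n_i^{\,p-n_i}}{(p-n_i)!}
\]
free labelled cacti with color distribution $\vec n$. This is the formula of
\cite[Section 5.2]{bbll}.

\section*{Table}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}\hline
 $\Sigma$ & $p$ & $w_1$ & nonzero $w_d$, $d\geq2$ & $\tK_\Sigma$ & $\bK_\Sigma$\\ \hline
 $n=13$ & 6 & 238 & $w_2=14,\ w_3=\frac52,\ w_6=\frac12$ & 258 & 222\\ \hline
 $\vec n=(4,4,5)$ & 6 & $\frac{75}2$ & $w_2=\frac32$ & 39 & 36\\ \hline
 $N=(1^23^2,\,1^42^2,\,1^62^1)$ & 8 & 30 & $w_2=2$ & 32 & 28\\ \hline
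\end{tabular}

\medskip
Table 1: Three examples with $m=3$, where $j^c$ stands for $c$ vertices of
degree $j$. The last two columns agree with the tables of \cite{bbll}.
\end{center}

\end{document}
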